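\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\nbar}{\overline{\mathfrak{n}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\DSBO}{DSBO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rest}{rest}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{corollaryIntro}[theoremIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
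\numberwithin{equation}{section}

\title[Generic differential symmetry breaking operators]{A short proof of the
generic classification of differential symmetry breaking operators for the pair
$(\GL_{n+1}(\R),\GL_n(\R))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ditlevsen and Labriet classified the differential symmetry breaking operators
between generic principal series representations of $\GL_{n+1}(\R)$ and
$\GL_n(\R)$, by means of residues of a meromorphic family of integral operators
and the multiplicity one theorem. We give an elementary proof that needs
neither. The source operators satisfy an eigenvalue equation, which shows that
composing with them is injective away from explicit hyperplanes. Existence,
uniqueness and vanishing all follow from this one fact, under a weaker
genericity assumption.
\end{abstract}

\maketitle

{\noindent\small\textit{Keywords and phrases:} Symmetry breaking, Principal
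series, Source operators, Translation functors.}

\section{Introduction}

Given representations $\pi$ of a group $G$ and $\tau$ of a subgroup $H$, the
elements of $\Hom_H(\pi|_H,\tau)$ are called \emph{symmetry breaking operators}.
When $\pi$ and $\tau$ are principal series, one can ask which of them are
differential operators. Kobayashi and Pevzner \cite{KP16} showed that this is an
algebraic question about Verma modules, and their F-method turns it into a
system of differential equations. For $(G,H)=(\GL_{n+1}(\R),\GL_n(\R))$ and
minimal parabolic subgroups, this system was recently solved for $n=2$ by
Ditlevsen, Kubo and P\'erez-Vald\'es \cite{DKP26}.

For arbitrary $n$ and generic parameters the classification is due to Ditlevsen
and Labriet \cite{DL25}. Following an idea of Beckmann and Clerc \cite{BC12},
they compose a restriction map with \emph{source operators} $\calD_i$ and
$\calF_i$, which Ditlevsen and Frahm \cite{DF24} had found by conjugating
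multiplication operators with Knapp--Stein operators. The hard step is to show
that the composition is not zero. In \cite{DL25} it is identified with a residue
of a meromorphic family of integral operators. This uses the Bernstein--Sato
identities and functional equations of the family, together with its values on
spherical vectors, which in turn come from Rankin--Selberg integrals. Uniqueness
is then deduced from the theorem of Sun and Zhu \cite{SZ12}.

In this article we prove the classification directly. The only outside facts we
need are the Poincar\'e--Birkhoff--Witt theorem and the description of
distributions supported at a point. In particular, the intertwining property of
the source operators is proved here as well.

\subsection{Results}
Let $\pi_{\xi,\lambda}$ and $\tau_{\eta,\nu}$ be the principal series of $G$ and
$H$, where $(\xi,\lambda)\in(\Z/2\Z)^{n+1}\times\C^{n+1}$ and
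$(\eta,\nu)\in(\Z/2\Z)^n\times\C^n$. Fix $k\in\{0,\dots,n\}$. We write
$\DSBO_k(\pi_{\xi,\lambda},\tau_{\eta,\nu})$ for the space of differential
symmetry breaking operators supported at the point $x_kP_G$ of the flag variety,
and $\rest_k$ for the corresponding restriction map (see
Section~\ref{sec:dsbo}). For $1\le j\le n$ put
\begin{equation}\label{eq:alpha}
\sigma(j)=\begin{cases}j,&j\le k,\\ j+1,&j>k,\end{cases}
\qquad\qquad
\alpha_j=\begin{cases}\nu_j-\lambda_j-\frac12,&j\le k,\\
\lambda_{j+1}-\nu_j-\frac12,&j>k.\end{cases}
\end{equation}
For $\alpha\in\Z^n$ we consider the parity condition
\begin{equation}\label{eq:parity}
\eta_j\equiv\xi_{\sigma(j)}+\alpha_j \pmod 2\qquad(1\le j\le n),
\end{equation}
and for $\alpha\in\N^n$ the operator
\[
\calL_{\alpha,k}=\calF_1^{\alpha_1}\circ\cdots\circ\calF_k^{\alpha_k}\circ
\calD_{k+2}^{\alpha_{k+1}}\circ\cdots\circ\calD_{n+1}^{\alpha_n},
\]
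whose factors are recalled in Section~\ref{sec:source}.

\begin{theoremIntro}\label{thm:A}
Assume that $\lambda_a-\lambda_b\notin\Z$ for all distinct
$a,b\in\{1,\dots,n+1\}\setminus\{k+1\}$. If $\alpha\in\N^n$ and
\eqref{eq:parity} holds, then $\rest_k\circ\calL_{\alpha,k}\neq0$ and
\[
\DSBO_k(\pi_{\xi,\lambda},\tau_{\eta,\nu})=\C\,(\rest_k\circ\calL_{\alpha,k}).
\]
In all other cases $\DSBO_k(\pi_{\xi,\lambda},\tau_{\eta,\nu})=\{0\}$.
\end{theoremIntro}

This contains the main theorem of \cite{DL25} (Theorem~A there, made precise in
Theorem~3.7; see Remark~\ref{rem:compare}), where $\lambda_{k+1}$ is also
required to be generic. Theorem~3.7 of \cite{DL25} includes the following
supplement on operators that are not assumed to be differential. For this
supplement only, we quote the theorem of Sun and Zhu, as is done there.

\begin{corollaryIntro}\label{cor:B}
If $\lambda_a-\lambda_b\notin\Z$ for all $a\ne b$, $\alpha\in\N^n$ and
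\eqref{eq:parity} holds, then
$\Hom_H(\pi_{\xi,\lambda},\tau_{\eta,\nu})=\C\,(\rest_k\circ\calL_{\alpha,k})$.
\end{corollaryIntro}

The residue formula and the non-generic $n=2$ classification of \cite{DL25} are
separate results, which we neither use nor reprove.

\subsection*{Moving the parameters}
The operator $\calD_i$ is the last of $n+1$ operators $D^1,\dots,D^{n+1}$, which
together form an eigenvector of the matrix of generators of
$\mathfrak{gl}_{n+1}$. After composition with a symmetry breaking operator $A$,
the eigenvalue equation becomes triangular. If $A\ne0$ but $A\circ\calD_i=0$,
one diagonal entry of this system gives $\lambda_i-\frac12=\nu_j$ for some $j$.
Otherwise we may move $\lambda_i$ by one step without changing the dimension of
$\DSBO_k$. By such steps we reach either $\alpha=0$, where $\rest_k$ is the only
operator, or a region where a weight count leaves no operator at all.

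\subsection*{Related work}
The principle that multiplicities are unchanged by translations which do not
cross the ``fences'' $\lambda_i=\nu_j$, and the strategy of translating to a
parameter where the answer is evident, are due to Harris, Kobayashi and Speh
\cite{HKS25}, \cite[Sections 2 and 3]{KS25}. See \cite{Ko26} for orthogonal
groups, where the translations are controlled by the Casimir element. Those
results concern translation functors and the full space $\Hom_H$.
Proposition~\ref{prop:step} is a version for the explicit source operators and a
prescribed support. Its short proof, which needs no semisimplicity hypothesis,
and its application to Theorem~\ref{thm:A} are the contribution of this article.

The elements $u_j$ of Section~\ref{sec:D} are variants of the classical lowering
operators \cite{NM65,CL74}, and the eigenvalue equation is in the spirit of
Green's characteristic identities \cite{Gr71}. A duality between embeddings, as
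in Section~\ref{sec:inv}, is used for $n=2$ in \cite{DKP26}. As observed in
\cite{DL25}, the generic bound on the dimension can also be approached through
the branching of Verma modules \cite{Ko12}.

\subsection*{Notations}
We let $n\ge1$ and $\N=\{0,1,2,\dots\}$. Standard basis vectors are written
$e_a$ and matrix units $E_{ab}$. Unless stated otherwise, indices run over
$1,\dots,n+1$, and $a'=n+2-a$. For a diagonal matrix $t$ and an integer vector
$\gamma$ we write $t^\gamma=\prod_a t_{aa}^{\gamma_a}$.

\section{Preliminaries}

\subsection{Principal series representations}
We embed $H$ in $G$ as the upper left block. Let $P_G$ and $P_H$ be the upper
triangular subgroups, with unipotent radicals $N_G$ and $N_H$. Let
$\overline N_G$ be the lower triangular unipotent group and $\nbar$ its
complexified Lie algebra. The group $G$ acts by left translations on
\[
\pi_{\xi,\lambda}=\{f\in C^\infty(G)\mid
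f(gp)=\chi_\lambda(p)^{-1}f(g)\text{ for }p\in P_G\},\qquad
\chi_\lambda(p)=\prod_{a}\sgn(p_{aa})^{\xi_a}|p_{aa}|^{\lambda_a+\frac n2+1-a}.
\]
The representation $\tau_{\eta,\nu}$ of $H$ is defined in the same way from
$\chi^H_\nu(p)=\prod_{j\le n}\sgn(p_{jj})^{\eta_j}|p_{jj}|^{\nu_j+\frac{n+1}2-j}$.
From now on we omit $\xi$ and $\eta$. For $\gamma\in\Z^{n+1}$, the parameter
$\lambda+\gamma$ stands for $(\xi+\gamma,\lambda+\gamma)$, so that
$\chi_{\lambda+\gamma}(t)=t^\gamma\chi_\lambda(t)$.

Let $r$ be the right regular action of $U(\mathfrak{gl}_{n+1})$ on
$C^\infty(G)$, and put
\[
\eps^{a,b}=r(E_{ab}),\qquad
X_{ab}f(g)=\frac{d}{ds}\Big|_{s=0}f(e^{-sE_{ab}}g).
\]
The $X_{ab}$ preserve $\pi_\lambda$ and commute with $r$. Every
$f\in\pi_\lambda$ satisfies
\begin{equation}\label{eq:hw}
\eps^{a,b}f=0\quad(a<b),\qquad \eps^{a,a}f=\mu_af,\quad\text{where }
\mu_a=a-1-\lambda_a-\tfrac n2.
\end{equation}
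If $u\in U(\nbar)$ has weight $\gamma$ and $t$ is diagonal, then
\begin{equation}\label{eq:weight}
(r(u)f)(gt)=t^\gamma\chi_\lambda(t)^{-1}(r(u)f)(g).
\end{equation}

\subsection{Differential symmetry breaking operators}\label{sec:dsbo}
Let $x_k$ be the permutation matrix with $x_ke_{k+1}=e_{n+1}$ and
$x_ke_{\sigma(j)}=e_j$ for $j\le n$, and let $\rest_kf(h)=f(hx_k)$. The space
$\DSBO_k(\pi_\lambda,\tau_\nu)$ consists of the continuous $H$-intertwining maps
$A:\pi_\lambda\to\tau_\nu$ for which the distribution $f\mapsto Af(e)$ on
$G/P_G$ has support contained in $\{x_kP_G\}$. The set $x_k\overline N_G$ is a
chart around this point. Hence the functionals supported there are exactly the
maps $f\mapsto(r(u)f)(x_k)$ with $u\in U(\nbar)$, and $u$ is determined by the
functional. By equivariance,
\begin{equation}\label{eq:Au}
A=\rest_k\circ\, r(u)\qquad\text{for a unique }u\in U(\nbar).
\end{equation}

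\begin{lemma}\label{lem:weights}
The space $\DSBO_k(\pi_\lambda,\tau_\nu)$ is finite-dimensional. If it is
non-zero, then $\alpha\in\Z^n$, condition \eqref{eq:parity} holds, and
\begin{equation}\label{eq:sums}
\alpha_1+\dots+\alpha_j\ge0\quad(j\le k),\qquad
\alpha_j+\dots+\alpha_n\ge0\quad(k<j\le n).
\end{equation}
If $\alpha=0$ and \eqref{eq:parity} holds, it equals $\C\rest_k$.
\end{lemma}

\begin{proof}
For $t=\diag(t_1,\dots,t_n)\in H$ put
$\tilde t=x_k^{-1}tx_k=\diag(t_1,\dots,t_k,1,t_{k+1},\dots,t_n)$. By
\eqref{eq:weight}, the condition $Af(t)=\chi_\nu^H(t)^{-1}Af(e)$ says that
$\tilde t^{\,\gamma}=\chi_\lambda(\tilde t)\chi^H_\nu(t)^{-1}$ for every weight
$\gamma$ occurring in $u$. This is equivalent to \eqref{eq:parity} together with
\[
\gamma_j=-\alpha_j\quad(j\le k),\qquad \gamma_{j+1}=\alpha_j\quad(k<j\le n).
\]
Now $\gamma$ is a sum of vectors $e_a-e_b$ with $a>b$, which gives
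\eqref{eq:sums}. Its coordinates add up to zero, so $\alpha$ determines $\gamma$
and $u$ lies in a single weight space of $U(\nbar)$. For $\alpha=0$ this weight
space is $\C$. Conversely, if $\alpha=0$ and \eqref{eq:parity} holds, then
$\rest_k$ takes values in $\tau_\nu$, by the same computation and because
$x_k^{-1}N_Hx_k\subset N_G$.
\end{proof}

\subsection{An involution}\label{sec:inv}
Let $w_G\in G$ and $w_H\in H$ be the antidiagonal permutation matrices of sizes
$n+1$ and $n$. Define involutions on functions by $Sf(g)=f(g^{-\top}w_G)$ and
$S_H\varphi(h)=\varphi(h^{-\top}w_H)$. They map $\pi_\lambda$ to
$\pi_{\lambda^*}$ and $\tau_\nu$ to $\tau_{\nu^*}$, where $*$ reverses the order
of the entries and changes their signs. They turn left translation by $h\in H$
into left translation by $h^{-\top}$, and
\begin{equation}\label{eq:S}
S\eps^{a,b}S=-\eps^{b',a'}.
\end{equation}
Since $w_Hx_kw_G=x_{n-k}$, we have $S_H\circ\rest_k\circ S=\rest_{n-k}$. In view
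of \eqref{eq:Au} and \eqref{eq:S}, the map $A\mapsto A^*=S_HAS$ is therefore an
isomorphism
\begin{equation}\label{eq:dual}
\DSBO_k(\pi_\lambda,\tau_\nu)\simeq\DSBO_{n-k}(\pi_{\lambda^*},\tau_{\nu^*}).
\end{equation}

\section{The source operators}\label{sec:source}

Put $\lambda_{a,b}=\lambda_a-\lambda_b-1$ and
$\tilde\eps^{a,b}=(-1)^{a+b+1}\eps^{a,b}$. Let $\Phi_a(g)=g_{n+1,a}$, and let
$\Psi_a(g)$ be the minor of $g$ obtained by deleting the last row and the $a$-th
column. The source operators of \cite{DF24,DL25} are
\[
\calD_i(\lambda)=\begin{vmatrix}
\Phi_1&\lambda_{i,1}&&0\\
\Phi_2&\eps^{2,1}&\ddots&\\
\vdots&\vdots&\ddots&\lambda_{i,i-1}\\
\Phi_i&\eps^{i,1}&\cdots&\eps^{i,i-1}
\end{vmatrix},\qquad
\calF_i(\lambda)=\begin{vmatrix}
\Psi_{n+1}&\lambda_{n+1,i}&&0\\
\Psi_n&\tilde\eps^{n+1,n}&\ddots&\\
\vdots&\vdots&\ddots&\lambda_{i+1,i}\\
\Psi_i&\tilde\eps^{n+1,i}&\cdots&\tilde\eps^{i+1,i}
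\end{vmatrix},
\]
where the factors of each term are ordered by columns. In a composition, each
operator is taken at the parameter of the space on which it acts. We use these
formulas only as definitions.

\subsection{The operators $\calD_i$}\label{sec:D}
Fix $i$, and put $c_m=-\lambda_{i,m}$ and $\kappa=\lambda_i+\frac n2$. A non-zero
term of $\calD_i$ corresponds to a chain $j_0<\dots<j_s=i$. Its factors are
$\Phi_{j_0},\eps^{j_1,j_0},\dots,\eps^{j_s,j_{s-1}}$ and the $i-1-s$ scalars
$\lambda_{i,m}$ with $m<i$ outside the chain, and its sign is $(-1)^{i-1-s}$.
Thus
\[
\calD_i=\sum_j\Phi_j\,r(u_j),\qquad
u_j=\sum_{j=j_0<\dots<j_s=i}\Big(\prod_{\substack{m<i\\
m\notin\{j_0,\dots,j_s\}}}c_m\Big)
E_{j_1j_0}E_{j_2j_1}\cdots E_{j_sj_{s-1}}\in U(\nbar).
\]
The element $u_j$ has weight $e_i-e_j$. It is a scalar for $j=i$ and zero for
$j>i$. Moreover $u_1\ne0$ for every $\lambda$, since its term of highest degree
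is $E_{21}E_{32}\cdots E_{i,i-1}$ (and $u_1=1$ if $i=1$). Sorting the chains by
$j_1$ gives
\begin{equation}\label{eq:rec}
c_ju_j=\sum_{m>j}E_{mj}u_m\qquad(j<i).
\end{equation}
Let $M$ be the Verma module generated by a vector $v$ with $E_{ab}v=0$ for $a<b$
and $E_{aa}v=\mu_av$, and put $v_j=u_jv$.

\begin{lemma}\label{lem:verma}
For all $\lambda$ and all $j,d$ we have
\[
\text{\upshape(1)}\quad E_{ab}v_j=-\delta_{aj}v_b\quad(a<b),\qquad\qquad
\text{\upshape(2)}\quad \sum_mE_{md}v_m=-\kappa v_d.
\]
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:half}
\sum_{m\ge d}E_{md}v_m=(d-1-\kappa)v_d.
\end{equation}
Indeed, the left side is $(\mu_d-1+c_d)v_d$ for $d<i$ by \eqref{eq:rec}, it is
$\mu_iv_i$ for $d=i$, and both sides vanish for $d>i$. Statement (2) follows by
adding the $d-1$ terms $E_{md}v_m=-v_d$, $m<d$, given by (1).

Under the identification $M\simeq U(\nbar)$, both sides of (1) are polynomial in
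$\lambda$. So we may assume that all $c_m$ are non-zero. We argue by descending
induction on $j$. For $j\ge i$ both sides vanish. For $j<i$, we combine
\eqref{eq:rec}, the relation
$[E_{ab},E_{mj}]=\delta_{bm}E_{aj}-\delta_{aj}E_{mb}$ and the induction
hypothesis to get
\[
c_jE_{ab}v_j=\sum_{m>j}\big(\delta_{bm}E_{aj}v_b-\delta_{aj}E_{mb}v_m
-\delta_{am}E_{mj}v_b\big).
\]
If $a>j$, the first and third terms cancel after summation. If $a<j$, only the
first term can occur, with $b>j$, and then $E_{aj}v_b=0$ by induction. If $a=j$,
the induction hypothesis and \eqref{eq:half} show that the sum is
\[
E_{jj}v_b-\sum_{j<m<b}E_{mb}v_m-\sum_{m\ge b}E_{mb}v_m
=\big(\mu_j+(b-1-j)-(b-1-\kappa)\big)v_b=-c_jv_b.\qedhere
\]
\end{proof}

We now replace the last row of $g$ in $\calD_i$ by an arbitrary row:
\[
D^af(g)=\sum_jg_{aj}\,(r(u_j)f)(g),\qquad\text{so that}\qquad D^{n+1}=\calD_i.
\]

\begin{proposition}\label{prop:eigen}
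Each $D^a$ maps $\pi_\lambda$ to $\pi_{\lambda-e_i}$, and $\calD_i$ is
$H$-intertwining. On $\pi_\lambda$ we have
\begin{equation}\label{eq:eigen}
D^aX_{ab}=X_{ab}D^a+D^b,\qquad\qquad \sum_aD^aX_{ab}=\kappa D^b.
\end{equation}
\end{proposition}

\begin{proof}
Let $f\in\pi_\lambda$ and $f_j=r(u_j)f$. By \eqref{eq:hw}, $uv\mapsto r(u)f$ is
a homomorphism from $M$ to $C^\infty(G)$, so the $f_j$ satisfy the relations of
Lemma~\ref{lem:verma}. As $\eps^{b,d}g_{aj}=\delta_{dj}g_{ab}$, relation (1)
gives $\eps^{b,d}D^af=g_{ab}f_d-g_{ab}f_d=0$ for $b<d$. Hence $D^af$ is right
$N_G$-invariant. By \eqref{eq:weight}, right translation by a diagonal matrix
$t$ multiplies each $g_{aj}f_j$ by $t_{ii}\chi_\lambda(t)^{-1}$. So
$D^af\in\pi_{\lambda-e_i}$. The operator $\calD_i$ is $H$-intertwining because
left multiplication by $H$ does not change the last row of $g$.

The first identity in \eqref{eq:eigen} follows from $X_{ab}g_{aj}=-g_{bj}$. For
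the second, note that $X_{ab}$ agrees at the point $g$ with
$-r(g^{-1}E_{ab}g)$, and that
$\sum_ag_{aj}\,g^{-1}E_{ab}g=E_{jb}\,g=\sum_dg_{bd}E_{jd}$. Relation (2) then
gives
\[
\sum_aD^aX_{ab}f=\sum_{a,j}g_{aj}X_{ab}f_j
=-\sum_dg_{bd}\sum_j\eps^{j,d}f_j=\kappa\sum_dg_{bd}f_d=\kappa D^bf.\qedhere
\]
\end{proof}

\subsection{The operators $\calF_i$}
By Proposition~\ref{prop:eigen} and Section~\ref{sec:inv}, the differential
operator
\[
\calE_i(\lambda)=(-1)^{i'-1}\,S\circ\calD_{i'}(\lambda^*)\circ S:\
\pi_\lambda\to\pi_{\lambda+e_i}
\]
is $H$-intertwining. We claim that $\calF_i(\lambda)=\det\cdot\,\calE_i(\lambda)$.
Indeed, by Cramer's rule and \eqref{eq:S}, the entries of
$\calD_{i'}(\lambda^*)$ conjugated by $S$ are
\[
S\Phi_aS=(g^{-1})_{a',n+1}=(-1)^{a-1}\frac{\Psi_{a'}}{\det},\qquad
S\eps^{a,b}S=(-1)^{a+b}\tilde\eps^{b',a'},\qquad
\lambda^*_{i',b}=\lambda_{b',i}.
\]
Multiplying row $a$ by $(-1)^{a-1}$ and column $b+1$ by $(-1)^{b-1}$, for all
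$a,b\ge1$, removes these signs and multiplies the determinant by $(-1)^{i'-1}$.
This proves the claim.

Multiplication by $\det$ lowers all entries of $\lambda$ by one, so it leaves
the $\lambda_{a,b}$ unchanged, and it commutes with $\eps^{a,b}$ for $a\neq b$.
Hence, with $m=\alpha_1+\dots+\alpha_k$,
\begin{equation}\label{eq:L}
\rest_k\circ\calL_{\alpha,k}=\pm{\det}_H^{m}\cdot
\rest_k\circ\,\calE_1^{\alpha_1}\circ\cdots\circ\calE_k^{\alpha_k}\circ
\calD_{k+2}^{\alpha_{k+1}}\circ\cdots\circ\calD_{n+1}^{\alpha_n}.
\end{equation}
As in \cite{DL25}, we view this as a map into $\tau_\nu$ through the
identification $\tau_{\nu-(m,\dots,m)}\otimes\det^m\simeq\tau_\nu$, which
removes the factor $\det_H^m$.

\section{Non-vanishing and classification}

\subsection{Composition with a source operator}
Differential operators do not enlarge supports, so composition with $\calD_i$ or
$\calE_i$ maps one space $\DSBO_k$ to another. The following result requires no
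genericity.

\begin{proposition}\label{prop:step}
If $\lambda_i-\frac12\notin\{\nu_1,\dots,\nu_n\}$, then for every $k$ the two
maps
\begin{align*}
\DSBO_k(\pi_{\lambda-e_i},\tau_\nu)&\to\DSBO_k(\pi_\lambda,\tau_\nu),
&A&\mapsto A\circ\calD_i(\lambda),\\
\DSBO_k(\pi_\lambda,\tau_\nu)&\to\DSBO_k(\pi_{\lambda-e_i},\tau_\nu),
&B&\mapsto B\circ\calE_i(\lambda-e_i),
\end{align*}
are isomorphisms.
\end{proposition}

\begin{proof}
Both spaces are finite-dimensional, so it is enough to show that both maps are
injective. Let $A=\rest_k\circ\,r(u)$ be non-zero, and put
$\ell(\varphi)=A\varphi(e)$ and $\ell_a=\ell\circ D^a$.

The functionals $\ell_a$ are not all zero. To see this, choose $a$ with
$x_ke_1=e_a$. The $a$-th row of every $g\in x_k\overline N_G$ is
$(1,0,\dots,0)$, so $D^af=r(u_1)f$ on $x_k\overline N_G$, and
$\ell_a(f)=(r(uu_1)f)(x_k)$. Since $U(\nbar)$ has no zero divisors, $uu_1\ne0$
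and so $\ell_a\neq0$.

Let $b$ be the largest index with $\ell_b\ne0$, and suppose that $b\le n$. As
$A$ is $H$-intertwining with values in $\tau_\nu$, we have
\[
\ell\circ X_{ab}=0\quad(a<b),\qquad
\ell\circ X_{bb}=\big(\nu_b+\tfrac{n+1}2-b\big)\ell.
\]
Applying $\ell$ to the identities \eqref{eq:eigen}, and using $\ell_a=0$ for
$a>b$, we find
\[
\big(\lambda_i+\tfrac n2\big)\ell_b=\sum_{a\le b}\ell_a\circ X_{ab}
=\sum_{a\le b}\big(\ell\circ X_{ab}D^a+\ell_b\big)
=\big(\nu_b+\tfrac{n+1}2\big)\ell_b.
\]
Thus $\lambda_i-\frac12=\nu_b$, which is excluded. Therefore $b=n+1$, that is,
$A\circ\calD_i\ne0$.

For the second map, we have
$(B\circ\calE_i(\lambda-e_i))^*=\pm B^*\circ\calD_{i'}((\lambda-e_i)^*)$. The
number $(\lambda-e_i)^*_{i'}-\frac12=-(\lambda_i-\frac12)$ is not an entry of
$\nu^*$. So injectivity follows from \eqref{eq:dual} and the first part, applied
with $n-k$ in place of $k$.
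\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma~\ref{lem:weights} we may assume that $\alpha\in\Z^n$ and that
\eqref{eq:parity} holds. Then no two entries of $\nu$ differ by an integer. We
keep $(\eta,\nu)$ and $(\xi_{k+1},\lambda_{k+1})$ fixed and let $\alpha$ vary
over $\Z^n$. The other entries of $(\xi,\lambda)$ are then determined by
\eqref{eq:alpha} and \eqref{eq:parity}. Write $V(\alpha)$ for the resulting
space $\DSBO_k(\pi_\lambda,\tau_\nu)$.

Passing from $\alpha-e_j$ to $\alpha$ lowers $\lambda_j$ by one if $j\le k$, and
raises $\lambda_{j+1}$ by one if $j>k$. The midpoint of the old and the new
value is $\nu_j-\alpha_j$ in the first case and $\nu_j+\alpha_j$ in the second.
It is an entry of $\nu$ only when $\alpha_j=0$. Hence, by
Proposition~\ref{prop:step}, composition with $\calE_j$ (if $j\le k$) or with
$\calD_{j+1}$ (if $j>k$) is an isomorphism
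\begin{equation}\label{eq:iso}
V(\alpha-e_j)\xrightarrow{\ \sim\ }V(\alpha)\qquad\text{whenever }\alpha_j\ne0.
\end{equation}

If $\alpha\in\N^n$, we start from $V(0)=\C\rest_k$ and apply \eqref{eq:iso}
$\alpha_1$ times with $j=1$, then $\alpha_2$ times with $j=2$, and so on. This
shows that $V(\alpha)$ is one-dimensional and spanned by the operator
\eqref{eq:L}.

If $\alpha_j<0$ for some $j$, then \eqref{eq:iso} gives
$V(\alpha)\simeq V(\alpha-se_j)$ for all $s\in\N$. For large $s$ the vector
$\alpha-se_j$ violates \eqref{eq:sums}, so $V(\alpha)=\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
A principal series of $\GL_m(\R)$ is irreducible when no two entries of its
continuous parameter differ by an integer (see \cite{Mo97}). This applies to
$\pi_\lambda$ and $\tau_\nu$. By \cite[Theorem B]{SZ12},
$\dim\Hom_H(\pi,\tau)\le1$ for all irreducible Casselman--Wallach
representations $\pi$ of $G$ and $\tau$ of $H$. Theorem~\ref{thm:A} supplies a
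non-zero element.
\end{proof}

\begin{remark}\label{rem:compare}
In \cite[Theorem 3.7]{DL25} the parameters are described by a set $L_k$, defined
by integrality, parity and the inequalities \eqref{eq:sums}. These inequalities
allow some $\alpha_j$ to be negative, for instance $\alpha=(1,-1)$ when $n=k=2$.
At such points $\calL_{\alpha,k}$ is not defined, so the existence statement
there is to be read with $\alpha\in\N^n$. Theorem~\ref{thm:A} shows that the
space is zero at the remaining points of $L_k$, in agreement with the $n=2$
results of \cite[Section 5]{DL25}. The same section shows that our hypothesis on
$\lambda$ cannot be dropped: for $n=2$, $k=1$ and $\lambda_1-\lambda_3\in\Z$,
the dimension can be two.
\end{remark}

\end{document}
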